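\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\title{Weak canards and analytic weak-stable manifolds of folded nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A folded node of a slow-fast system carries a continuum of singular canards tangent to the weak eigendirection. We show that only the smooth ones can be limits of true orbits. This holds for any number of slow variables and every eigenvalue ratio $k>1$, resonant or not. In an analytic system the weak canard is therefore the analytic weak-stable manifold of the reduced flow, and it flaps with this manifold when $k$ passes an integer $N$. We follow it through each resonance, uniformly in the timescale ratio $\e$. The transcritical bifurcation that creates secondary canards in the singular limit is generically destroyed for $\e>0$. Either the weak canard itself becomes the new secondary canard, or the two are born together at the edge of a gap of width $\e^{(N-1)/4}$. The sign of one coefficient of the reduced flow decides between these cases. Near a folded saddle-node, under the hypotheses of Kristiansen and Szmolyan, this sign is given for all large $N$ by their constant $S_\infty^0$.
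\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this paper is the $C^\infty$ slow-fast system
\begin{equation}\label{sf}
\dot x=f(x,z,\e),\qquad \e\dot z=h(x,z,\e),\qquad x\in\R^{2+l},\quad z\in\R,\quad l\ge0,
\end{equation}
near a folded node. Parameters are counted as slow variables with zero velocity. By Theorem \ref{thm:nf} below, \eqref{sf} can be written as
\begin{equation}\label{nf0}
\e y''=ty'-(k(\zeta)+1)y+(y')^2+R,\qquad \zeta'=G,
\end{equation}
where $'=d/dt$, $\zeta\in\R^l$, $k(\zeta)>1$, and $R$ is of higher order. Put $p=y'$. For $\e=0$ the first equation defines the critical manifold. To leading order, it is attracting for $t+2p<0$ and repelling for $t+2p>0$. The points $t=y=p=0$ are the folded nodes. After a change of time, each of them is a node of the reduced flow, with linear part
\begin{equation}\label{lin}
\dot t=-t-2p,\qquad \dot p=-kp .
\end{equation}
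Reduced orbits that pass through the node from the attracting to the repelling sheet are called singular canards. The strong singular canard is tangent to $p=(k-1)t/2$. The weak direction $p=0$ is tangent to a continuum of incoming orbits and a continuum of outgoing ones, and any two of these can be joined.

Most of the resulting curves have only finitely many derivatives. Indeed, a smooth or analytic planar node is smoothly or analytically conjugate to
\begin{equation}\label{planar}
\dot x_1=-x_1,\qquad \dot x_2=-kx_2+\tilde b\,x_1^k,
\end{equation}
with $\tilde b=0$ if $k\notin\N$, see \cite{St} and \cite[Theorem 2.15]{DLA}. For $k\notin\N$ there is exactly one $C^\infty$ invariant curve $W^{ws}$ tangent to the weak direction. For $k=N\in\N$ there is none if $\tilde b\ne0$, and a one-parameter family if $\tilde b=0$. In the analytic case these curves are analytic. As $k$ passes an integer with $\tilde b\neq0$, the curve $W^{ws}$ swings from one side to the other.

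Kristiansen and Szmolyan \cite{KS}, building on \cite{MRRS}, call this motion flapping. They describe it near a saddle-node, where the resonances accumulate. In \cite[Section 6]{KS} they name the weak canard of the folded node as the application they have in mind, and point out that their planar method does not reach it. The present paper treats this problem.

\subsection{Informal statement of the main results}
At a resonance $k=N$, one Taylor coefficient of $W^{ws}$ has a pole $b/(k-N)$, see \eqref{bdef}. The number $b$ depends only on a finite jet of the reduced problem, and it vanishes exactly when $\tilde b$ does.

\begin{theorem}\label{thm:informal}
The following holds at every folded node with $k>1$.
\begin{enumerate}
\item A singular canard that is a limit of orbits as $\e\to0$ is $C^\infty$ (Theorem \ref{thm:sel}).
\item If $k\notin\N$, the limits are the strong singular canard and $W^{ws}$ (Theorem \ref{thm:nonres}). If $k=N$ and $b\ne0$, the strong singular canard is the only limit. If $b=0$ and $l=0$, at most three weak singular canards are limits (Corollary \ref{cor:fin}).
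\item Near an even $N$ with $b\neq0$, no canard that passes close to the weak direction connects the two Fenichel manifolds (Corollary \ref{cor:bif}).
\item Near an odd $N$ with $b<0$, the weak canard for $k<N$ continues without bifurcation into the secondary canard for $k>N$. If $b>0$, the extended slow manifolds do not meet near the weak direction in a $k$-interval of length proportional to $\e^{(N-1)/4}$. The weak and the secondary canard are born together at its upper end (Corollary \ref{cor:bif}).
\item Near a folded saddle-node satisfying the hypotheses of \cite{KS}, the sign of $S_\infty^0\ne0$ selects the same alternative in item 4 for all large odd $N$ (Corollary \ref{cor:fsn}).
\end{enumerate}
\end{theorem}

For $l\ge1$ the ratio $k$ varies along the manifold of folded nodes. Resonances then occur robustly within a single system.

\subsection{Further background}
Folded nodes organize the small oscillations in mixed-mode dynamics, see the survey \cite{Des}. Their study goes back to Beno\^it \cite{B90}. For analytic systems in $\R^3$ with $k\notin\N$, he constructed canards along the analytic singular canards \cite{B01}. In that setting, the existence part of Theorem \ref{thm:nonres} is due to him.

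Szmolyan and Wechselberger \cite{SW} extended the slow manifolds by blowup into the $\sqrt\e$-neighborhood of the node. They showed that the strong singular canard always persists, and that the extended manifolds meet transversely near the weak direction if $k\notin\N$. See \cite{W12} for higher dimensions. In the limiting system of the scaling chart, Wechselberger \cite{W05} found a transcritical bifurcation at each odd $N$, which creates the secondary canards. Kristiansen \cite{Kr} proved that a pitchfork bifurcation occurs at each even $N$, and discussed which of the bifurcating orbits reach the Fenichel manifolds. Item 2 of Theorem \ref{thm:res} is their result. We recompute it, since we need the constants and their signs in our coordinates.

The limiting system has an explicit weak solution for every $k$, so it does not see $b$. Our contribution consists of the selection theorem, valid also at and across resonances, the term $b\,\e^{(N-1)/2}$ in the bifurcation equation, and the continuation of the solutions of this equation to distances of order one.

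The linearization of \eqref{nf0} is the turning point problem of Ackerberg and O'Malley \cite{AO}. In Lemma \ref{lem:reg} we differentiate the equation until the term of order zero has a favorable sign. This device is known for linear turning point problems \cite{Ab}, and a similar gain underlies the stability theory of smooth implosions.

\subsection{Outline}
Section \ref{sec:ex} shows the mechanism in examples. Section \ref{sec:main} contains the precise statements and the proofs of the corollaries. The selection theorem is proved in Section \ref{sec:sel}, and the results on existence and bifurcation in Section \ref{sec:loc}. Section \ref{sec:disc} discusses what remains open. Two appendices cover Hermite polynomials and the normal form.

\section{Motivating examples}\label{sec:ex}
Let $\kappa=k+1$, let $u(t)=\sum_{j\ge3}u_jt^j$ be a polynomial, and consider
\begin{equation}\label{ex1}
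\e y''=ty'-\kappa y+u(t).
\end{equation}
For $\e=0$ and $\kappa\notin\N$ the solutions are
\[
y=\sum_j\frac{u_j}{\kappa-j}t^j+c_\pm|t|^\kappa,\qquad \pm t>0,
\]
and $W^{ws}$ is given by $c_\pm=0$. For $\e>0$, expand $u=\sum_ju_j^\e H_j^\e$ in the scaled Hermite polynomials $H_j^\e(t)=\e^{j/2}H_j(t/\sqrt\e)$. Then $\sum_ju_j^\e H_j^\e/(\kappa-j)$ solves \eqref{ex1} and converges to $W^{ws}$. On the other hand, a homogeneous solution that behaves like $|t|^\kappa$ on one side grows like $\exp(t^2/2\e)$, up to powers, on the other. So the smooth solution is selected, and the canard inherits its poles.

Near a pole $\kappa=n=N+1$, the term $(y')^2$ of \eqref{nf0} can no longer be neglected. Insert $y\approx\e AH_n(t/\sqrt\e)$ and project onto $H_n$. For odd $N$ this formally gives
\[
(k-N)A-\gamma A^2=u_n\e^{(N-1)/2},\qquad\gamma>0 .
\]
The right hand side breaks the transcritical bifurcation, in a way that depends on the sign of $b=u_n$.

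Both signs occur in the forced van der Pol equation
\[
\e\dot z=x+z-\tfrac13z^3,\qquad \dot x=-z+a\sin\theta,\qquad\dot\theta=\omega>0 .
\]
Let $a\sin\theta_0=1$ and $C=a\cos\theta_0$, and put $t=\theta-\theta_0$, $\xi=z-1$. The reduced problem is
\[
\omega(\xi^2+\xi^3/3)'=\cos t-1+C\sin t-\xi .
\]
At a folded node the weak slope is $s=-1/(2\omega\kappa)$, the strong slope is $ks<s$, and $C=s(1-1/\kappa)$. For $\xi=st+\xi_2t^2+\xi_3t^3+\cdots$ we find
\[
\Big(1-\frac3\kappa\Big)\xi_2=-\frac12+\frac{s^2}{2\kappa},\qquad
\Big(1-\frac4\kappa\Big)\xi_3=-\frac C6-4\omega\xi_2(\xi_2+s^2).
\]
At $k=3$ the last right hand side equals $(3s^4-17s^2+16)/(8s)$, with $s=-1/(8\omega)$. To first order, the coordinate $p$ of \eqref{nf0} is a negative multiple of $\xi-st$. Hence $b$ has the sign of $3s^4-17s^2+16$. It is negative for $\omega$ between approximately $0.059$ and $0.114$, and positive outside this interval.

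\section{Main results}\label{sec:main}
On the critical manifold $\mathcal S=\{h(x,z,0)=0\}$, the desingularized reduced field is $\mathcal X=(-h_zf,\;D_xh\cdot f)$. A point $q\in\mathcal S$ is a \emph{folded node} if
\[
h_z=0,\qquad D_xh\cdot f=0,\qquad h_{zz}\ne0,\qquad D_xh\ne0\qquad\text{at }q,
\]
and the linearization of $\mathcal X$ at $q$ has two negative eigenvalues with ratio $k>1$. The other $l$ eigenvalues vanish.

We give $t,p$ weight one, $y,\e$ weight two, and $\zeta$ weight zero. The symbol $O_j$ denotes a smooth function whose Taylor series in $(t,y,p,\e)$ has, for every $\zeta$, only terms of weight at least $j$.

\begin{theorem}\label{thm:nf}
Near a folded node $q$, a smooth $\e$-dependent change of coordinates and time brings \eqref{sf} into the form
\begin{equation}\label{nf}
\e y''=F(t,y,y',\zeta,\e),\qquad\zeta'=G(t,y,y',\zeta,\e),\qquad F=tp-\kappa(\zeta)y+p^2+O_3 .
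\end{equation}
Here $q$ is the origin, and $\kappa(\zeta)=k(\zeta)+1$, where $k(\zeta)$ is the eigenvalue ratio of the folded node $(0,0,0,\zeta)$. The change is analytic if \eqref{sf} is.
\end{theorem}

The proof is in Appendix \ref{app:nf}. When no argument is shown, $k$ and $\kappa$ denote the values at $\zeta=0$.

A \emph{singular canard} is a $C^1$ solution $(y,\zeta)$ of \eqref{nf} with $\e=0$, such that $(y,y',\zeta)(0)=0$ and $tF_p>0$ for $t\ne0$. Its two halves $\pm t>0$ are orbits in the two-dimensional stable manifold of $q$ for $\mathcal X$. On this surface $\mathcal X$ is a planar node with linear part \eqref{lin}. Hence each half is either \emph{weak}, with $y'/t\to0$, or \emph{strong}, with $y'/t\to(k-1)/2$. A singular canard is a \emph{limit} if there are $\e_j\to0^+$ and solutions of \eqref{nf} such that $(y_j,y_j',\zeta_j)$ converges to $(y,y',\zeta)$ uniformly on an interval around $t=0$. The strong singular canard is a limit by \cite{SW,W12}.

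\begin{theorem}\thinspace\label{thm:sel}
Every limit is $C^\infty$. In particular, its two halves are both strong or both weak. If they are weak, the convergence holds in $C^\infty$ near $t=0$.
\end{theorem}

Suppose that $k=N\ge2$ is an integer, and put $n=N+1$. Insert $y=\sum_{j\ge3}y_jt^j$ and $\zeta=\zeta^0+\sum_{j\geq1}\zeta_jt^j$ into \eqref{nf} with $\e=0$. After elimination of the $\zeta_j$, the number $(\kappa(\zeta^0)-j)y_j$ is a polynomial in $y_3,\dots,y_{j-1}$. For small $\zeta^0$ this determines $y_3,\dots,y_{n-1}$, and the next equation reads
\begin{equation}\label{bdef}
(k(\zeta^0)-N)\,y_n=b(\zeta^0).
\end{equation}
We write $b=b(0)$. By \eqref{planar}, smooth weak singular canards through $q$ exist if and only if $b=0$. They are then parametrized by $y_n$.

To count canards, we have to fix the slow manifolds. Following \cite{SW}, put
\begin{equation}\label{chart}
y=t^2v,\qquad y'=t\sigma,\qquad\e=t^2e .
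\end{equation}
For $t=e=\zeta=0$ the critical manifold is $\sigma+\sigma^2=\kappa v$. The fold, the weak direction and the strong direction correspond to $\sigma=-\frac12$, $0$ and $\frac{k-1}2$. Let $v_-=-2/(9\kappa)$ and $v_+=k$, which correspond to $\sigma=-\frac13$ and $\sigma=k$. Fix an integer $m\ge3k+3$.

\begin{lemma}\label{lem:M}
For small $\delta_0,e_0>0$ and $0<\delta\ll\delta_0$, there is a locally invariant $C^m$ manifold $\cM=\{\sigma=\Sigma(t,v,e,\zeta)\}$ over
\[
D=\{|t|\le\delta,\ v_-\le v\le v_+,\ 0\le e\le e_0,\ |\zeta|\le\delta_0\},
\]
which reduces for $e=0$ to the branch $\sigma>-\frac12$ of the critical manifold.
\end{lemma}

Let $\rho=\sqrt\e$ and fix $K>e_0^{-1/2}$. For given $\e$, the parts $t<0$ and $t>0$ of $\cM$ are an attracting and a repelling Fenichel manifold, extended up to $|t|=K\rho$. Put $Y(\tau)=\e^{-1}y(\rho\tau)$. A \emph{local canard} is a solution that lies in $\cM$ at $t=\pm K\rho$ and has $(Y(0),Y'(0),\zeta(0))$ in a fixed small neighborhood of the origin. It is \emph{long} if it stays in $\cM$ for $K\rho\le|t|\le\delta$, and \emph{short} otherwise.

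\begin{theorem}\label{thm:nonres}
Let $k\notin\N$. For all small $\zeta^0$ and $\e>0$ there is exactly one local canard with $\zeta(0)=\zeta^0$, the \emph{weak canard}. For some $\delta_*>0$ it stays in $\cM$ for $K\rho\le|t|\le\delta_*$, and it converges to $W^{ws}$ in $C^\infty[-\delta_*,\delta_*]$ as $(\zeta^0,\e)\to0$. Any sequence of solutions converging to $W^{ws}$ is exponentially close, at $t=0$, to the weak canards with the same $\zeta(0)$.
\end{theorem}

\begin{theorem}\label{thm:res}
Let $k=N\ge2$ and $n=N+1$. There is a $C^m$ function $M(A,\zeta^0,\rho)$ whose small zeros correspond one-to-one to the local canards with $\zeta(0)=\zeta^0$, through
\[
A=\rho^{N-1}y^{(n)}(0)/n! .
\]
It has the following properties, where $o(1)$ refers to $(\zeta^0,\rho)\to0$.
\begin{enumerate}
\item $M=-(b+o(1))\rho^{N-1}+\hat aA+\mathcal O(A^2)$, where
\[
\hat a=\hat a(\zeta^0,\rho)=(1+o(1))(k(\zeta^0)-N)+\mathcal O(\e).
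\]
\item $M(A,0,0)=-\gamma_NA^2+\mathcal O(A^3)$ for odd $N$, and $M(A,0,0)=\gamma_NA^3+\mathcal O(A^4)$ for even $N$. The constants $\gamma_N>0$ are given in \eqref{godd} and \eqref{geven}. For example, $\gamma_3=144$.
\item Let $(A_j,\zeta^0_j,\rho_j)\to0$ be zeros with $\rho_j>0$, and put $c_j=A_j\rho_j^{1-N}$.
\begin{enumerate}
\item If $c_j\to c\in\R$, then $b=0$, and the local canards converge near $t=0$ to the smooth weak singular canard with $y_n=c$.
\item Let $c_j\to+\infty$ or $c_j\to-\infty$. On a side of $t=0$ where $c_jt^n>0$, the local canards stay in $\cM$ up to $|t|=\delta$ and converge to the strong singular canard. On a side where $c_jt^n<0$, they leave $\cM$ towards the fold, through $v=v_-$, at $|t|\asymp|c_j|^{-1/(N-1)}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For odd $N$ and fixed small $\zeta^0$ with $k(\zeta^0)\ne N$, the function $M(\cdot,\zeta^0,0)$ has two small zeros, $0$ and $A_s\approx(k(\zeta^0)-N)/\gamma_N$. Both are simple. The first continues to the weak canard of the node at $\zeta^0$. For $k(\zeta^0)>N$, the second continues to the \emph{secondary canard} of \cite{W05}.

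\begin{cor}\label{cor:bif}
Let $k=N$ and $b\ne0$. The following holds for all small $\zeta^0$ and $\e>0$.
\begin{enumerate}
\item If $N$ is even, there are between one and three local canards, and all are short.
\item If $N$ is odd, a local canard is long if and only if $A>0$. Moreover:
\begin{enumerate}
\item If $b<0$, then $M$ has exactly two small zeros $A_-<0<A_+$, both simple. For fixed $\zeta^0$ and $\e\to0$, the zero $A_+$ is the weak canard if $k(\zeta^0)<N$, and the secondary canard if $k(\zeta^0)>N$.
\item If $b>0$, the number of local canards is $0$, $1$ or $2$ according as
\[
\hat a^2-4\gamma_N(b+o(1))\,\e^{(N-1)/2}
\]
is negative, zero or positive. The zeros have the sign of $\hat a$. For fixed $\zeta^0$ with $k(\zeta^0)>N$ and $\e\to0$, they are the weak and the secondary canard.
\end{enumerate}
\end{enumerate}
\end{cor}
\begin{proof}
By item 2 of Theorem \ref{thm:res}, all small zeros tend to $0$ as $(\zeta^0,\rho)\to0$. For even $N$, the function $M$ changes sign and $\partial_A^3M>0$, so there are between one and three zeros. Since $b\ne0$, item 3(a) shows that $|c_j|\to\infty$ along every sequence of zeros with $(\zeta_j^0,\rho_j)\to0$. By item 3(b), such a local canard is eventually long exactly when $A_jt^n>0$ on both sides. This requires $n$ even and $A_j>0$.

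For odd $N$, the function $M$ is strictly concave in $A$, and $M(0,\zeta^0,\rho)$ has the sign of $-b$. Its maximum is attained at $A=(1+o(1))\hat a/(2\gamma_N)$ and equals
\[
(1+o(1))\frac{\hat a^2}{4\gamma_N}-(b+o(1))\rho^{N-1}.
\]
This gives the number and the signs of the zeros. As $\rho\to0$ they converge to $0$ and $A_s$, which identifies them.
\end{proof}

\begin{cor}\label{cor:fin}
Let $l=0$, $k=N$ and $b=0$. Then at most two weak singular canards are limits if $N$ is odd, and at most three if $N$ is even.
\end{cor}
\begin{proof}
Let $q_N\in\{2,3\}$ be the order of the zero of $M(A,0)$. By Taylor's formula,
\[
M(c\rho^{N-1},\rho)=\rho^i(P(c)+\mathcal O(\rho))
\]
locally uniformly in $c$, for some $i\le q_N(N-1)$ and some polynomial $P\ne0$ of degree at most $q_N$. Suppose that solutions converge to a weak singular canard with $y_n=c$. Then $c_j=y_j^{(n)}(0)/n!\to c$ by Theorem \ref{thm:sel}. By \eqref{close} below, $M(c_j\rho_j^{N-1},\rho_j)$ is exponentially small. Hence $P(c)=0$.
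\end{proof}

Finally, consider an analytic family with two slow variables and a parameter $\nu$. Suppose that for small $\nu>0$ it has a folded node, near which $\mathcal X$ is analytically orbitally equivalent to the normal form of \cite{KS}:
\begin{equation}\label{ks}
\dot x_1=x_1(x_1-\nu),\qquad\dot x_2=-x_2(1+a^\nu x_1)+g^\nu(x_1,x_2).
\end{equation}
The node is the origin, $k=1/\nu$, and $\nu=0$ is a folded saddle-node. Choose $s_1,s_2\in\{\pm1\}$ so that the half-axes $s_1x_1>0$ and $s_2x_2>0$ point into the attracting sheet. These signs do not depend on $\nu$, since neither eigendirection of a folded node is tangent to the fold.

Hypotheses 1 and 2 of \cite{KS} require that $a^0>-2$ and that the $x_2$-dependent part of $g^\nu$ is small. Under them, the formal center manifold $\sum m_j^0x_1^j$ at $\nu=0$ defines
\[
S_\infty^0=\lim_{j\to\infty}\frac{(-1)^jm^0_j}{\Gamma(j+a^0)} .
\]
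Moreover, by \cite[Lemmas 5.3 and 5.11]{KS}, for $\nu^{-1}=N+\alpha$ with $\alpha\in(0,1)$ the coefficient of $x_1^N$ in $W^{ws}$ is
\begin{equation}\label{mN}
m_N^\nu=(-1)^N\frac{\Gamma(\alpha)\Gamma(N+a^\nu)}{\nu^N\Gamma(\nu^{-1})}\,(S_\infty^0+o(1)),\qquad\nu\to0 .
\end{equation}

\begin{cor}\label{cor:fsn}
Assume these hypotheses and $S_\infty^0\ne0$. Then $b\ne0$ at $\nu=1/N$ for all large $N$. For all large odd $N$, alternative 2(a) of Corollary \ref{cor:bif} holds if $s_1s_2S_\infty^0>0$, and alternative 2(b) holds if $s_1s_2S_\infty^0<0$.
\end{cor}
\begin{proof}
Fix $N$. The change to the coordinates of \eqref{nf} depends smoothly on $\nu$ near $1/N$, and has linear part $t=\lambda_1x_1+\lambda'x_2$, $p=\lambda_2x_2$. By \eqref{lin}, $s_i=-\operatorname{sign}\lambda_i$. The coefficients $m^\nu_j$ with $j<N$ stay bounded as $\alpha\to0$. Comparing the coefficients of $t^N$ in $p$ along $W^{ws}$ therefore gives
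\[
ny_n=\lambda_2\lambda_1^{-N}m_N^\nu+\mathcal O(1).
\]
Multiply by $\alpha$, let $\alpha\to0^+$, and use \eqref{bdef} and \eqref{mN}. We obtain $b\ne0$, and for odd $N$ the sign of $b$ is that of $-s_1s_2S_\infty^0$.
\end{proof}

\subsection{Overview}
The key step is Lemma \ref{lem:reg}. It says that a solution whose second derivative is small across the fold has all its derivatives bounded, uniformly in $\e$. We apply it on the largest scale on which a solution stays near the weak direction. If this scale is of order one, we obtain a smooth singular canard. If it tends to zero, we obtain a smooth invariant curve of \eqref{lin}, and these are explicit. The uniform bounds also let us use the Taylor coefficient $y^{(n)}(0)$ as the amplitude on every scale. This connects the scaling chart with the reduced flow, without the logarithmic transition maps that a resonance would otherwise produce.

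\section{The smoothness of limits: The proof of Theorem \ref{thm:sel}}\label{sec:sel}
The substitution $(t,y,\e)\to(rt,r^2y,r^2\e)$ turns \eqref{nf} into
\begin{equation}\label{nfr}
\e y''=F^r(t,y,y',\zeta,\e),\qquad\zeta'=G^r(t,y,y',\zeta,\e),
\end{equation}
where
\[
F^r=r^{-2}F(rt,r^2y,rp,\zeta,r^2\e),\qquad G^r=rG(rt,r^2y,rp,\zeta,r^2\e).
\]
These functions are smooth in $r$ near $r=0$, with $F^0=tp-\kappa(\zeta)y+p^2$ and $G^0=0$. The function $Y$ solves \eqref{nfr} with $r=\rho$ and $\e=1$. Consequently, if $(Y(0),Y'(0),\zeta(0),\rho)\to0$, then $Y\to0$ with all derivatives on compact $\tau$-intervals.

\subsection{The slow manifolds: The proof of Lemma \ref{lem:M}}
In the chart \eqref{chart}, with the derivative $et\,d/dt$ denoted by a dot, we have
\[
\dot t=et,\qquad\dot v=e(\sigma-2v),\qquad\dot e=-2e^2,\qquad\dot\zeta=etG,\qquad
\dot\sigma=\sigma+\sigma^2-\kappa(\zeta)v-e\sigma+\mathcal O(t).
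\]
The right hand sides are smooth, and this time runs away from $t=0$ on both sides. Write $e=e_0\tilde e$ and regard $e_0$ as the singular parameter. We then have a standard slow-fast system with fast variable $\sigma$ and normal eigenvalue $1+2\sigma+\mathcal O(t)$. Fenichel's theorem \cite{Fe} provides $\Sigma$, and $\Sigma$ is $C^1$-close to the critical manifold. This proves Lemma \ref{lem:M}.

We need four properties of $\cM$. Let $d=\sigma-\Sigma$.

\begin{enumerate}
\item[(P1)] By invariance, $\dot d=\Lambda d$ with $\Lambda=1+\sigma+\Sigma+\mathcal O(e_0+\delta)$. Thus $\Lambda\ge\frac14$ over $D$ when $|d|$ is small. As long as an orbit with small $d(t_0)$ stays over $D$,
\[
|d(t)|\le|d(t_0)|\exp\big(-(t_0^2-t^2)/8\e\big),\qquad0<t/t_0\le1 .
\]
\item[(P2)] $\Sigma(0,0,e,\zeta)=0$. Indeed, $t=v=\sigma=0$ is an orbit that stays over $D$ for all positive times. Along it $d$ remains small, so $\dot d=\Lambda d$ forces $d=0$.
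\item[(P3)] We have $t\,dv/dt=V+d$ with $V=\Sigma-2v$, and
\[
V(0,v,0,0)=\sigma(k-1-2\sigma)/\kappa,\qquad\sigma=\Sigma(0,v,0,0).
\]
This function is positive on $(0,v_s)$, where $v_s=(k-1)/4$, and negative on $[v_-,0)\cup(v_s,v_+]$. Its derivative at $v=0$ is $k-1$. Together with (P2), this gives $\beta_0>0$ such that
\[
\pm V(t,\pm\beta,e,\zeta)\ge\tfrac12(k-1)\beta-C|t|,\qquad0<\beta\le\beta_0 .
\]
We take $\delta_0,e_0,\delta$ so small that $V$ points into $J=[v_s/2,(v_s+v_+)/2]$ at both ends of $J$.
\item[(P4)] $|\sigma|+|y''|\le C(|t|+|v|+|d|/e)$. On $\cM$, the quantity $y''=\sigma+t\,d\sigma/dt$ is a $C^1$ function on $D$ that vanishes for $t=v=0$, by (P2). Off $\cM$, it changes by $\mathcal O(|d|/e)$, since $ey''$ is a smooth function in the chart.
\end{enumerate}

\subsection{Uniform bounds on the derivatives}
\begin{lemma}\label{lem:reg}
There is $\eta>0$ with the following property. The solutions of \eqref{nfr} on $[-1,1]$ with
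\[
0<\e\le\eta,\qquad 0\le r\le\eta,\qquad|y|,\,|y'|,\,|y''|,\,|\zeta|\le\eta
\]
form a bounded set in $C^j[-a,a]$, for every $j$ and every $a<1$.
\end{lemma}
\begin{proof}
Write $w_j=y^{(j)}$, and let $u(t)$ be the value of $F^r_p$ along the solution. Then $u=t+\mathcal O(\eta)$ and $u'=1+\mathcal O(\eta)$. For small $\eta$ we therefore have $u'\ge\frac12$ everywhere, and $\pm u\ge\frac14$ for $\pm t\ge\frac12$. Derivatives of $\zeta$ are always eliminated by means of $\zeta'=G^r$.

\emph{Away from the fold.} Differentiating $j-1$ times gives
\[
\e w_j'=uw_j+P_j,\qquad j\ge2,
\]
where $P_j$ is a polynomial in $w_2,\dots,w_{j-1}$ with bounded coefficients. Suppose that $w_2,\dots,w_{j-1}$ are bounded on $[\frac12,a]$, with $j\geq3$. The equation with index $j-1$ gives $w_j=\mathcal O(\e^{-1})$. Integrating the equation with index $j$ backwards from $a$ gives
\[
|w_j(t)|\le C+C\e^{-1}\exp(-(a-t)/4\e).
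\]
By induction, all $w_j$ are bounded on compact subsets of $[\frac12,1)$. The same holds on $(-1,-\frac12]$.

\emph{Across the fold.} Let $\frac12<a<1$, and let $\|\cdot\|$ be the supremum norm on $[-a,a]$. For $j\ge4$, differentiating $j$ times gives
\begin{equation}\label{wj}
\e w_j''=uw_j'+\big(ju'+F^r_y+F^r_\zeta G^r_p\big)w_j+Q_j .
\end{equation}
Here $Q_j$ is a sum of products $w_{a_1}\cdots w_{a_s}$ with bounded coefficients, where
\[
2\le a_i\le j-1,\qquad\sum_i(a_i-1)\le j .
\]
Fix $j_0\ge2\kappa+4$. For $j\ge j_0$ the bracket in \eqref{wj} is at least $j/2-\kappa-1\ge1$. Evaluating \eqref{wj} at an interior maximum of $|w_j|$, and using the first step at $t=\pm a$, we get
\begin{equation}\label{maxp}
\|w_j\|\le C_{j,a}+\|Q_j\| .
\end{equation}
For $j=j_0$ we interpolate between $w_2$ and $w_j$:
\[
\|w_i\|\le C\eta^{1-\theta_i}(\|w_j\|+\eta)^{\theta_i},\qquad\theta_i=\frac{i-2}{j-2}.
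\]
In each product in $Q_j$ the exponents $\theta_{a_i}$ add up to at most $(j-3)/(j-2)$, with one exception. If there are exactly two factors, they may add up to $1$, and then the product is at most $C\eta(\|w_j\|+\eta)$. Hence
\[
\|Q_j\|\le C\big(1+\|w_j\|^{(j-3)/(j-2)}+\eta\|w_j\|\big),
\]
with $C$ independent of $\eta$ and $a$. We choose $\eta$ with $C\eta\le\frac12$. Then \eqref{maxp} bounds $w_{j_0}$, and interpolation bounds the lower derivatives. For $j>j_0$, the term $Q_j$ is bounded by induction, and \eqref{maxp} applies directly.
\end{proof}

We may assume $\eta<\min(\frac14,\frac{k-1}4)$. By (P4), we can fix $\beta_1\le\min(\beta_0,v_s/2,\eta,|v_-|/2)$ and $\delta_1\le\min(\delta,\eta)$ so small that $|\sigma|,|y''|\le\eta/2$ on the part $|v|\le\beta_1$, $|t|\le\delta_1$ of $\cM$, and $\delta_1\sup|G|\le\eta/2$.

\begin{lemma}\label{lem:comp}
Consider solutions of \eqref{nf} with $(Y_j(0),Y_j'(0),\zeta_j(0),\rho_j)\to0$. Let $t_j\le\delta_1$ satisfy $t_j/\rho_j\to\infty$. Suppose that for $K\rho_j\le|t|\le t_j$ we have $|v_j|\le\beta_1$ and $d_j=\mathcal O(\exp(-c/\e_j))$ with $c>0$. Then one of the following holds along a subsequence.
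\begin{enumerate}
\item[(a)] $t_j\to t_*>0$, and the solutions converge in $C^\infty_{\rm loc}(-t_*,t_*)$ to a smooth weak singular canard.
\item[(b)] $t_j\to0$, and $t_j^{-2}y_j(t_j\,\cdot)$ converges in $C^1[-1,1]$ and in $C^\infty_{\rm loc}(-1,1)$ to a function $y$ with $y(0)=0$. Either $y\equiv0$, or $k=N\in\N$ and
\begin{equation}\label{model}
y'=c_*\Big(t-\frac{2y'}{k-1}\Big)^N,\qquad c_*\ne0 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Rescale with $r=t_j$. The new singular parameter $\e_j/t_j^2$ tends to zero. The bounds required in Lemma \ref{lem:reg} follow from (P4) for $|t|\ge K\rho_j$, and from $Y_j\to0$ for $|t|\le K\rho_j$. By the Arzel\`a--Ascoli theorem, a subsequence converges in the stated sense. The limit is a smooth solution of the reduced problem with $y(0)=y'(0)=0$ and $|y''|\le\eta$. This gives (a) if $t_j\not\to0$.

If $t_j\to0$, the limit satisfies $F^0=0$ with $\zeta=0$. Differentiation gives $(t+2p)p'=kp$. The function $x=t-2p/(k-1)$ is a smooth coordinate on $(-1,1)$, and in this coordinate the equation becomes $x\,dp/dx=kp$. So $p=c_\pm|x|^k$ for $\pm x>0$. Smoothness at $x=0$ leaves only the possibilities in (b).
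\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:sel}}
Let solutions with $\e_j\to0$ converge to a singular canard. If both halves are strong, it is the strong stable manifold of the node, which is smooth. The reflection $t\to-t$ preserves the form \eqref{nf}. So we may assume that the half $t<0$ is weak.

Along the limit, $v\to0$ on a weak half and $v\to v_s$ on a strong half. Choose $\delta'$ so small that the limit lies over the interior of the $v$-range of $D$ for $0<|t|\le2\delta'$. Then $d_j(\pm2\delta')\to0$. By (P1), $d_j$ is exponentially small for $K\rho_j\le|t|\le\delta'$, as long as $v_j$ stays in $[v_-,v_+]$ when we move towards $t=0$.

Let $\beta\le\beta_0$. Choose $\delta_\beta\le\delta'$ with $C\delta_\beta<(k-1)\beta/4$, and such that the limit has $|v|<\beta$ on $[-\delta_\beta,0)$. By (P3), the interval $|v|\le\beta$ cannot be left when $|t|$ decreases. Thus, for large $j$,
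\begin{equation}\label{left}
|v_j|\le\beta\quad\text{on }[-\delta_\beta,-K\rho_j].
\end{equation}
Since $\beta$ is arbitrary, the data of $Y_j$ at $\tau=-K$ tend to zero. Therefore $Y_j\to0$ on compact $\tau$-intervals.

If the half $t>0$ is also weak, then \eqref{left} holds on both sides. Lemma \ref{lem:comp}(a), with a small constant $t_j$, proves the theorem in this case.

It remains to exclude that the half $t>0$ is strong. Suppose it is, and take $\delta'$ so small that the limit has $\beta_1<v<v_+$ on $(0,\delta']$. Decrease $t$ from $\delta'$, and let $t_j$ be the first point at which $v_j=\beta_1$, $v_j=v_+$ or $t=K\rho_j$. Then $t_j\to0$, by convergence to the strong half. Also $t_j/\rho_j\to\infty$, because $v_j(t_j)\ge\beta_1$ while $Y_j\to0$ on compact intervals. Along a subsequence, one of two cases occurs.

\emph{Case $v_j(t_j)=\beta_1$.} By (P3), $|v_j|\le\beta_1$ on $[K\rho_j,t_j]$. So Lemma \ref{lem:comp}(b) applies. The rescaled limit vanishes on $[-1,0]$, by \eqref{left}. This rules out \eqref{model}, so the limit is identically zero. That contradicts $y(1)=\beta_1$.

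\emph{Case $v_j(t_j)=v_+$.} Rescale with $r=t_j$. At $t=1$ the rescaled solutions converge to the point $p=k$ on the repelling sheet of $F^0=0$. The reduced orbit through this point satisfies $p'=kp/(t+2p)$. Hence $k/2\le p\le k$ on $[0,1]$, and the orbit stays in the repelling sheet. By Tikhonov's theorem in backward time, $y_j'(0)\ge t_jk/4$ for large $j$. This contradicts $y_j'(0)=\rho_jY_j'(0)=o(\rho_j)$. \qed

\section{The local canards: The proof of Theorems \ref{thm:nonres} and \ref{thm:res}}\label{sec:loc}
In the scaled variables, \eqref{chart} reads
\[
t=\rho\tau,\qquad v=Y/\tau^2,\qquad\sigma=Y'/\tau,\qquad e=\tau^{-2}.
\]
The solutions that lie in $\cM$ at $\tau=\pm K$ form hypersurfaces $\Gamma_\pm(\rho)$ in the space of data $(Y(0),Y'(0),\zeta(0))$. These are $C^m$ in $\rho$, for $\rho$ of either sign. By (P2), both contain $\{Y=Y'=0\}$ when $\rho=0$. The local canards are the points of $\Gamma_-\cap\Gamma_+$. In the proof of Theorem \ref{thm:sel} we saw that $d_j$ is exponentially small at $\tau=\pm K$. So the data of any sequence converging to a weak singular canard satisfy
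\begin{equation}\label{close}
\operatorname{dist}\big((Y_j(0),Y_j'(0),\zeta_j(0)),\,\Gamma_\pm(\rho_j)\big)=\mathcal O(\exp(-c/\e_j)).
\end{equation}

\begin{lemma}\label{lem:poly}
Let $Y_\pm(\tau;A,\zeta^0,\rho)$ be a $C^m$ parametrization of the solutions in $\Gamma_\pm(\rho)$, with $\zeta(0)=\zeta^0$ and $Y_\pm\equiv0$ for $A=\rho=0$. Then the derivatives of $Y_\pm$ and $Y_\pm'$ with respect to $(A,\rho)$ at $A=\rho=0$, of order less than $m$, grow at most polynomially as $\tau\to\pm\infty$. The bounds are uniform in $\zeta^0$.
\end{lemma}
\begin{proof}
On any bounded part of $\pm\tau\ge K$, and for small $(A,\rho)$, the solution lies in $\cM$. There it satisfies
\[
\tau\frac{dv}{d\tau}=V(\rho\tau,v,\tau^{-2},\zeta),\qquad\frac{d\zeta}{d\tau}=\rho G,\qquad Y'=\tau\Sigma(\rho\tau,v,\tau^{-2},\zeta).
\]
The variational equations of these relations along $v=0$ are linear, with bounded coefficients in the variable $\log|\tau|$. By induction on the order, their forcing terms grow polynomially. Gronwall's inequality gives the claim.
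\end{proof}

In particular, $\partial_AY_\pm$ is a solution of
\begin{equation}\label{herm}
Y''-\tau Y'+\kappa(\zeta^0)Y=0
\end{equation}
with polynomial growth at $\pm\infty$. The Wronskian of \eqref{herm} is a multiple of $\exp(\tau^2/2)$. So the solutions with this growth at a given end form a line.

\subsection{Continuation to the Fenichel manifolds}\label{sec:cont}
Consider local canards with $(Y_j(0),Y_j'(0),\zeta_j(0),\rho_j)\to0$. Let $t_j\le\delta_1$ be maximal such that $|v_j|\le\beta_1$ for $K\rho_j\le|t|\le t_j$. On this set $d_j=0$, by local invariance. Moreover $t_j/\rho_j\to\infty$, since $Y_j\to0$ on compact intervals. So Lemma \ref{lem:comp} applies. In case (b) the limit has $|y|=\beta_1$ at $t=1$ or at $t=-1$, and must be of the form \eqref{model}.

\begin{proof}[Proof of Theorem \ref{thm:nonres}]
For $\kappa\notin\N$, equation \eqref{herm} has no nonzero solution of polynomial growth on all of $\R$, see Appendix \ref{app:H}. Hence $\Gamma_-(0)$ and $\Gamma_+(0)$ are transverse within each plane $\zeta(0)=\zeta^0$. The implicit function theorem gives a unique local canard, whose data tend to zero with $(\zeta^0,\rho)$.

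Since $k\notin\N$, case (b) cannot occur. So $t_j$ is bounded below along every sequence. By case (a), every sequence has a subsequence that converges to a smooth weak singular canard, and $W^{ws}$ is the only one. The last statement follows from \eqref{close} and transversality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}, item 3]
Recall that $c_j=y_j^{(n)}(0)/n!$. In case (a) of Lemma \ref{lem:comp}, $c_j$ converges to the coefficient $y_n$ of a smooth weak singular canard. In case (b), \eqref{model} gives
\[
c_jt_j^{N-1}\to c_*/n\ne0,
\]
and so $|c_j|\to\infty$. The behavior of $c_j$ thus decides which case occurs, and item 3(a) follows.

In case (b) we have $t_j\asymp|c_j|^{-1/(N-1)}$. By \eqref{model}, $v_j(\pm t_j)$ converges to a nonzero number with the sign of $c_*(\pm1)^n$. On $t_j\le|t|\le Lt_j$, with $L$ fixed, the rescaled function $v_j$ converges to a solution of $t\,dv/dt=V(0,v,0,0)$. We now use (P3). On a side where $v_j$ starts negative, it reaches $v_-$ before $|t|=Lt_j$ if $L$ is large. On a side where it starts positive, it enters $J$ by then, and stays in $J$ up to $|t|=\delta$. Any limit on $0<|t|\le\delta$ is then a reduced orbit that tends to $q$ with $v\in J$. This is a strong half.
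\end{proof}

\subsection{The bifurcation function}
Let $\kappa=n$, and let $H_n$ be the monic Hermite polynomial. By \eqref{nfr}, the quantity $A=Y^{(n)}(0)/n!$ is a smooth function of the data and of $\rho$. It agrees with the $A$ of Theorem \ref{thm:res}. Put
\[
W[Y]=H_n(0)Y'(0)-H_n'(0)Y(0).
\]
At the origin, both $\Gamma_\pm(0)$ are tangent to the data of $H_n$. In this direction $A$ has derivative $1$ and $W$ has derivative $0$. Hence $(A,W,\zeta(0))$ are coordinates, and we can use $(A,\zeta^0)$ as the parameters in Lemma \ref{lem:poly}. We define
\[
M(A,\zeta^0,\rho)=\frac{W[Y_+]-W[Y_-]}{\sqrt{2\pi}\,n!}.
\]
Its zeros are the local canards.

Write the equation for $Y$ as
\[
Y''-\tau Y'+nY=\Phi,\qquad\Phi=-(\kappa(\zeta(\tau))-n)Y+(Y')^2+\mathcal O(\rho).
\]
Then
\[
\frac{d}{d\tau}\Big(\exp(-\tau^2/2)\,(H_nY'-H_n'Y)\Big)=\exp(-\tau^2/2)\,H_n\Phi .
\]
We differentiate this identity with respect to $(A,\rho)$ at $A=\rho=0$, and integrate over the two half-lines. By Lemma \ref{lem:poly} there are no boundary terms at infinity. So, for the Taylor coefficients in $(A,\rho)$,
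\begin{equation}\label{mel}
M=-\langle\Phi\rangle,\qquad\langle\Phi\rangle:=\frac1{\sqrt{2\pi}\,n!}\int_\R\exp(-\tau^2/2)\,H_n\Phi\,d\tau ,
\end{equation}
where $\Phi$ is evaluated along $Y_\pm$ for $\pm\tau>0$. If $\Phi$ is a polynomial, then $\langle\Phi\rangle$ is its coefficient of $H_n$.

\begin{proof}[Proof of Theorem \ref{thm:res}, item 1]
We first set $A=0$ and expand $Y_\pm=\sum_{j\ge1}\rho^jY_{j,\pm}$, and likewise $\zeta$. The coefficients satisfy
\begin{equation}\label{Yj}
Y_j''-\tau Y_j'+\kappa(\zeta^0)Y_j=\Psi_j,\qquad Y_j^{(n)}(0)=0,
\end{equation}
where $\Psi_j$ is determined by the earlier coefficients. Suppose that, for $i<j$, both $Y_{i,\pm}$ equal the same polynomial of degree at most $i+2$. By the weights in \eqref{nf}, $\Psi_j$ is then a polynomial of degree at most $j+2$. If $j+2<n$, then \eqref{Yj} has a polynomial solution of degree at most $j+2$. Its difference from $Y_{j,\pm}$ is a multiple of $\partial_AY_\pm$ with vanishing $n$th derivative at $0$, and is therefore zero. By induction, $Y_{j,-}=Y_{j,+}$ for $j<n-2$. This gives $M(0,\zeta^0,\rho)=\mathcal O(\rho^{n-2})$.

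The term $Y_j''$ does not contribute to the highest degree in \eqref{Yj}. So the top coefficients of these polynomials obey the recursion of the reduced problem. By \eqref{bdef}, at $\zeta^0=0$,
\[
\Psi_{n-2}=b\,\tau^n+\text{terms of lower degree}.
\]
At $\zeta^0=0$ this is also the coefficient of $\rho^{n-2}$ in $\Phi$. By \eqref{mel}, $M(0,\zeta^0,\rho)=-(b+o(1))\rho^{n-2}$, and $n-2=N-1$.

Next, let $\hat a=\partial_AM(0,\zeta^0,\rho)$. By \eqref{mel},
\[
\hat a(\zeta^0,0)=(\kappa(\zeta^0)-n)\,\langle\partial_AY_\pm\rangle .
\]
The last factor tends to $\langle H_n\rangle=1$ as $\zeta^0\to0$, by dominated convergence. The scaled equation and $\cM$ are invariant under $(\tau,\rho)\to(-\tau,-\rho)$. This map exchanges $\Gamma_-$ and $\Gamma_+$, multiplies $A$ by $(-1)^n$, and multiplies $W$ by $(-1)^{n+1}$. Therefore
\[
M(A,\zeta^0,-\rho)=(-1)^nM((-1)^nA,\zeta^0,\rho).
\]
So $\hat a$ is even in $\rho$, and $\hat a(\zeta^0,\rho)=\hat a(\zeta^0,0)+\mathcal O(\e)$.
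\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}, item 2]
For $\zeta^0=0$ and $\rho=0$ we have $\Phi=(Y')^2$ and $Y_\pm=AH_n+A^2Z_\pm+\cdots$. By \eqref{prod},
\[
(H_n')^2=\sum_{i=0}^{n-1}a_iH_{2i},\qquad a_i=\frac{n!^2}{i!^2\,(n-1-i)!}.
\]
If $N$ is odd, then $n$ is even, and \eqref{mel} gives $M=-\gamma_NA^2+\mathcal O(A^3)$ with
\begin{equation}\label{godd}
\gamma_N=a_{n/2}=\frac{n!^2}{(n/2)!^2\,(n/2-1)!}.
\end{equation}

If $N$ is even, then $n$ is odd and the quadratic term vanishes. The polynomial $Z=\sum_ia_iH_{2i}/(n-2i)$ solves $Z''-\tau Z'+nZ=(H_n')^2$. It is even, so $Z^{(n)}(0)=0$, and as above $Z_\pm=Z$. By \eqref{prod},
\[
\langle H_n'H_{2i}'\rangle=\frac{n!\,(2i)!}{i!\,(i-1)!\,(n-i)!},\qquad1\le i\le n-1 .
\]
Hence $M=-2\langle H_n'Z'\rangle A^3+\mathcal O(A^4)=\gamma_NA^3+\mathcal O(A^4)$, where
\begin{equation}\label{geven}
\gamma_N=2\,n!\sum_{i=1}^{n-1}\binom ni^2\binom{2i}i\frac{i(n-i)}{2i-n}.
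\end{equation}
To see the sign, pair the terms $i$ and $n-i$, compare \cite{Kr}. The factor $\binom ni^2i(n-i)$ is the same in both, the denominators are opposite, and $\binom{2i}i$ is increasing. So $\gamma_N>0$.
\end{proof}

\section{Discussion}\label{sec:disc}
The reduced flow near a folded node offers a continuum of weak passages through the fold, and the full system can follow only the smooth ones. In particular, when $k\notin\N$, an orbit that enters along any other weak orbit cannot follow the repelling sheet for a time of order one. The position of the weak canard is determined by the whole jet of the reduced flow, and it moves violently near every resonance with $b\ne0$. At odd resonances this flapping is how the secondary canards arise for $\e>0$.

The main limitation is that our neighborhoods, and the admissible range of $\e$, depend on $N$. Corollary \ref{cor:fsn} describes every large resonance, but one at a time. It does not cover joint limits such as $\nu=\mathcal O(\sqrt\e)$, which is studied in \cite{KW}. A uniform result would require a version of Lemma \ref{lem:reg} with control of the constants as $k\to\infty$.

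The hypotheses of \cite{KS} enter only through \eqref{mN}. Without them, Rousseau's parametric resurgence \cite{Ro} still gives $b\ne0$ for all large $N$, whenever the center manifold of \eqref{ks} at $\nu=0$ is not analytic. Corollary \ref{cor:bif} then applies at all these resonances.

Finally, we have not counted the canards that stay away from the weak direction in the scaling chart, and we have treated only one fast variable. Additional hyperbolic fast directions can be removed by a center manifold reduction, as in \cite{W12}. Each of our conclusions uses finitely many derivatives, so we expect them to carry over.

\begin{thebibliography}{99}
\bibitem{Ab} L.~R. Abrahamsson. A priori estimates for solutions of singular perturbations with a turning point. \emph{Stud. Appl. Math.} 56 (1977).
\bibitem{AO} R.~C. Ackerberg and R.~E. O'Malley. Boundary layer problems exhibiting resonance. \emph{Stud. Appl. Math.} 49 (1970).
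\bibitem{B90} \'E. Beno\^it. Canards et enlacements. \emph{Publ. Math. IH\'ES} 72 (1990).
\bibitem{B01} \'E. Beno\^it. Perturbation singuli\`ere en dimension trois: canards en un point pseudo-singulier n\oe ud. \emph{Bull. Soc. Math. France} 129 (2001).
\bibitem{Des} M. Desroches, J. Guckenheimer, B. Krauskopf, C. Kuehn, H.~M. Osinga and M. Wechselberger. Mixed-mode oscillations with multiple time scales. \emph{SIAM Rev.} 54 (2012).
\bibitem{DLA} F. Dumortier, J. Llibre and J.~C. Art\'es. \emph{Qualitative Theory of Planar Differential Systems}. Springer, 2006.
\bibitem{Fe} N. Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations} 31 (1979).
\bibitem{Kr} K.~U. Kristiansen. On the pitchfork bifurcation of the folded node and other unbounded time-reversible connection problems in $\R^3$. \emph{SIAM J. Appl. Dyn. Syst.} 19 (2020).
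\bibitem{KS} K.~U. Kristiansen and P. Szmolyan. Analytic weak-stable manifolds in unfoldings of saddle-nodes. arXiv:2403.01488.
\bibitem{KW} M. Krupa and M. Wechselberger. Local analysis near a folded saddle-node singularity. \emph{J. Differential Equations} 248 (2010).
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel. On the implosion of a compressible fluid I: Smooth self-similar inviscid profiles. \emph{Ann. of Math.} 196 (2022).
\bibitem{Ro} C. Rousseau. Modulus of orbital analytic classification for a family unfolding a saddle-node. \emph{Mosc. Math. J.} 5 (2005).
\bibitem{St} S. Sternberg. Local contractions and a theorem of Poincar\'e. \emph{Amer. J. Math.} 79 (1957).
\bibitem{SW} P. Szmolyan and M. Wechselberger. Canards in $\R^3$. \emph{J. Differential Equations} 177 (2001).
\bibitem{W05} M. Wechselberger. Existence and bifurcation of canards in $\R^3$ in the case of a folded node. \emph{SIAM J. Appl. Dyn. Syst.} 4 (2005).
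\bibitem{W12} M. Wechselberger. \`A propos de canards (Apropos canards). \emph{Trans. Amer. Math. Soc.} 364 (2012).
\end{thebibliography}

\appendix
\section{Basic properties of the Hermite polynomials}\label{app:H}
The monic Hermite polynomials satisfy
\[
H_j'=jH_{j-1},\qquad H_j''-\tau H_j'+jH_j=0,\qquad H_j(-\tau)=(-1)^jH_j(\tau).
\]
They form an orthogonal basis of $L^2(\R,\exp(-\tau^2/2)\,d\tau)$, with squared norms $\sqrt{2\pi}\,j!$. Their products are
\begin{equation}\label{prod}
H_aH_b=\sum_{j=0}^{\min(a,b)}\binom aj\binom bj\,j!\,H_{a+b-2j}.
\end{equation}
Let $Y$ solve $Y''-\tau Y'+\kappa Y=0$, with $Y$ and $Y'$ of polynomial growth on $\R$. Integration by parts shows that $Y$ is orthogonal to every $H_j$ with $j\ne\kappa$. So $Y=0$ unless $\kappa$ is a nonnegative integer.

\section{Proof of Theorem \ref{thm:nf}}\label{app:nf}
The linearization $L$ of $\mathcal X$ at $q$ takes values in the span of $(f,0)$ and $(0,1)$. It has two nonzero eigenvalues. Hence $f(q)\ne0$, the differentials of $h_z$ and $D_xh\cdot f$ are independent on $T_q\mathcal S$, and their common kernel is complementary to this span. The folded nodes near $q$ therefore form an $l$-dimensional manifold $\mathcal N$. Its projection to $x$-space is embedded and is not tangent to $f$.

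Choose slow coordinates $(t,y,\zeta)$ in which this projection is $\{t=y=0\}$, and in which $f$ is a positive multiple of $\partial_t$ along $\mathcal N$. Write $f^t,f^y$ for the corresponding components of $f$. Along $\mathcal N$ we have $D_xh=h_y\,dy$, and
\[
0\ne\operatorname{tr}L=D_xh\cdot f_z=h_y\,\partial_zf^y .
\]
So $p=f^y/f^t$ can replace $z$ as the fast coordinate. With $t$ as the independent variable we obtain
\[
y'=p,\qquad\e p'=F=p_zh/f^t+\mathcal O(\e),\qquad\zeta'=G .
\]
This multiplies $\mathcal X$ by a positive function.

The functions $F$, $F_t$ and $F_p$ vanish on $\mathcal N=\{t=y=p=0\}$ for $\e=0$. Thus
\[
F=a_1y+a_2tp+a_3p^2+a_4t^2+a_5\e+O_3,\qquad a_i=a_i(\zeta),\qquad a_1a_3\ne0 .
\]
In the variables $(t,p)$, the linear part of $\mathcal X$ is
\[
\dot t=-a_2t-2a_3p,\qquad\dot p=2a_4t+(a_1+a_2)p .
\]
We now use substitutions $y\to c_1y+c_2t^2+c_3\e$ and $t\to c_4t$ with $c_i=c_i(\zeta)$, redefining $p=dy/dt$ each time. Terms that contain derivatives of the $c_i$ contribute only to $O_3$. So the $a_i$ transform as if the $c_i$ were constants.

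Since $a_3\ne0$, the weak eigendirection has the form $p=s(\zeta)t$. Subtracting $st^2/2$ from $y$ moves it to $p=0$, which gives $a_4=0$. The weak and strong eigenvalues are then $-a_2<0$ and $a_1+a_2=-k(\zeta)a_2$. Hence $a_1=-\kappa(\zeta)a_2$. Taking $\sqrt{a_2}\,t$ and $a_3y$ as the new $t$ and $y$ gives $a_2=a_3=1$. A shift of $y$ by a multiple of $\e$ removes $a_5$. All these steps are analytic when $f$ and $h$ are. \qed

\end{document}
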